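# A short proof of the effective Wirsing theorem for complex multiplicative functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Tenenbaum's effective form of Wirsing's mean-value theorem. The summatory function and the expected main term approximately solve the same linear equation, and one stability lemma bounds their difference. The only non-elementary tools are Plancherel's formula and the prime number theorem. The same lemma yields Tenenbaum's comparison theorems, with weaker hypotheses and a smaller remainder.

**Keywords.** Multiplicative functions, effective mean values, Wirsing's theorem, comparison theorems.

**AMS Classification.** Primary 11N56; Secondary 11N37.

**Contents.** 1. Introduction and statement of results. 2. Lemmas. 3. Proof of Theorem 1.1. 4. Proof of Theorem 1.2. 5. Proof of the corollary.

## 1. Introduction and statement of results

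Many questions of probabilistic number theory come down to estimating the mean of a multiplicative function from its values at primes. Write
$$M(x;f):=\sum_{n\le x}f(n),\qquad Z(x;f):=\sum_{p\le x}\frac{f(p)}p,\qquad \Pi(x;f):=\prod_{p\le x}\sum_{\substack{\nu\ge0\\ p^\nu\le x}}\frac{f(p^\nu)}{p^\nu}.$$

Wirsing [11] evaluated $M(x;f)$ when $f$ is real and has a multiplicative majorant $r$ whose prime values have logarithmic mean $\varrho>0$. Halász [3], [4] treated complex functions of modulus at most 1. Indlekofer, Kátai and Wagner [6] combined the two settings. Tenenbaum [8, th. 1.2] then obtained an effective formula, in which $f$ and $r$ may depend on $x$, and deduced two comparison theorems from it [8, th. 1.3, 1.4]. Applications appear in [8], [9] and [10]. We know of no other proof of these three results, and our purpose is to give a simpler one. The Halász-type upper bound [8, th. 1.1] is an independent statement and plays no part here.

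Let $\mathcal M(x;A,B)$ be the class of multiplicative functions $g$ with
$$\max_{p\le x}|g(p)|\le A,\qquad \sum_{p^\nu\le x,\ \nu\ge2}\frac{|g(p^\nu)|\log p^\nu}{p^\nu}\le B.$$
The parameters are
$$\begin{gathered}0<b<1,\qquad 2b\le\varrho\le A,\qquad B>0,\qquad 1/\sqrt{\log x}<\varepsilon\le\tfrac12,\\ \mathfrak p:=\frac{\pi\varrho}A,\qquad \beta:=1-\frac{\sin\mathfrak p}{\mathfrak p},\qquad h:=\frac{1-b}{\min(1,\varrho)-b}.\end{gathered}\tag{1.1}$$
Let $r\in\mathcal M(x;A,B)$, and let $f$ be multiplicative with $|f|\le r$. Put $w_f:=1$ for real $f$ and $w_f:=\frac12$ otherwise. Let $\delta_1>0$ satisfy $\delta:=w_f\delta_1\le\frac23\beta b$. The closeness of $f$ to $r$ is expressed by
$$\sum_{p\le x}\frac{r(p)-\Re f(p)}p\le\tfrac12\beta b\log(1/\varepsilon),\tag{1.2}$$
$$\sum_{x^\varepsilon<p\le y}\frac{\{r(p)-\Re f(p)\}^h\log p}p\ll\varepsilon^{\delta_1h}\log y\qquad(x^\varepsilon<y\le x).\tag{1.3}$$

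**Theorem 1.1** (Tenenbaum). *Assume (1.2), (1.3) and*
$$\sum_{p\le y}\frac{\{r(p)-\varrho\}\log p}p\ll\varepsilon\log y\qquad(x^\varepsilon<y\le x).\tag{1.4}$$
*Then*
$$M(x;f)=\frac{e^{-\gamma\varrho}x}{\Gamma(\varrho)\log x}\Big\{\Pi(x;f)+O\big(\varepsilon^\delta e^{\Re Z(x;f)}\big)\Big\}.\tag{1.5}$$
*There is $\eta_0>0$, depending only on $A$, $B$, $b$ and the constants in the hypotheses, such that the implied constant depends only on these data when $\varepsilon^\delta\le\eta_0$. Otherwise it may also depend on $\delta$.*

*Remarks.* (i) The range in [8] is $\delta_1\le\frac23\beta b$. Ours is the same for real $f$ and twice as long otherwise.

(ii) The statement in [8] lists no dependence on $\delta_1$, but some dependence is unavoidable when $\varepsilon^\delta\asymp1$. Take $r=1$, $\varrho=A=1$, $b=\frac12$, $\varepsilon=2/\sqrt{\log x}$, $\delta_1=1/\log(1/\varepsilon)$, and $f(n)=n^{i\tau}$ with $\tau=\varepsilon^{-1/5}/\log x$. The sum in (1.2) is $\frac15\log(1/\varepsilon)+O(1)$, so for large $x$ all the hypotheses hold with absolute constants. Yet $|M(x;f)|\sim x$, whereas a uniform (1.5) would give $M(x;f)\ll\varepsilon^{1/5}x$.

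To compare $f$ with $r$, a one-sided condition is enough.

**Theorem 1.2.** *Assume (1.2), (1.3) and*
$$\sum_{y<p\le y'}\frac{r(p)}p\ge\varrho\log\Big(\frac{\log y'}{\log y}\Big)-O(1)\qquad(x^\varepsilon\le y\le y'\le x).\tag{1.6}$$
*Then, with the same convention on constants,*
$$M(x;f)=\frac{\Pi(x;f)}{\Pi(x;r)}M(x;r)+O\Big(\frac{\varepsilon^\delta x\,e^{\Re Z(x;f)}}{\log x}\Big).\tag{1.7}$$

**Corollary 1.3.** *Let $0<b<\frac12$, $A\ge2b$, $r\in\mathcal M(x;2A,B)$ and $|f|\le r$. Assume (1.2) and (1.3) with*
$$\beta:=1-\frac{\sin(2\pi b/A)}{2\pi b/A},\qquad h:=\frac{1-b}b,\qquad 0<\delta_1\le\tfrac13\beta b.$$
*Then (1.7) holds if $r(p)\ge4b$ for $x^\varepsilon<p\le x$. It also holds if, with $\varepsilon_1:=\sqrt\varepsilon$,*
$$\sum_{y<p\le y^{1+\varepsilon_1}}\frac{r(p)\log p}p\ge4b\varepsilon_1\log y\qquad\big(e^{1/\varepsilon_1}\le y\le x^{1/(1+\varepsilon_1)}\big).\tag{1.8}$$

This contains [8, th. 1.3, 1.4]. There the remainder has $Z(x;r)-(b/A)\Re Z(x;|f|-f)$ in place of the smaller exponent $\Re Z(x;f)$, and (1.8) comes with an additional hypothesis.

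Like [8], we rely on the mean-square method of Halász [3] and Montgomery [7]. Lemma 2.2 adapts the form given to it by Granville and Soundararajan [2, Lemma 2.1, Prop. 3.1]. Subtracting a model is also a known device: [8] subtracts a multiple of the divisor function $\tau_\varrho$, and Granville and Koukoulopoulos [1] subtract powers of the logarithm under a stronger hypothesis on $f(p)$. The Hölder step in Lemma 2.3 and the trigonometric inequality in Lemma 2.4 come from [8]. All these steps are proved below.

The simplification comes from stating the mean-square argument for an arbitrary function of bounded variation, with no multiplicative structure. This has three effects.

- The main term of (1.5) can itself serve as the model. There is no reduction to exponentially multiplicative functions, no convolution to undo it, and no Selberg–Delange estimate.
- Only a supremum of the Mellin transform is needed, and a single cut at $|s-1|=1/(\varepsilon\log x)$ bounds it. The lemma itself needs neither Gallagher's inequality nor the theorems of Shiu and Brun–Titchmarsh.
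- A multiple of $M(y;r)$ is an equally good model. The comparison theorems therefore need neither a factorization of $r$ nor a weighted Turán–Kubilius inequality.

**Notation.** The letter $p$ denotes a prime and $\gamma$ is Euler's constant. We write $s=1+z$ and $\tau=\Im s$. We use the estimates of Chebyshev and Mertens freely, and the prime number theorem in the forms
$$\vartheta(t):=\sum_{p\le t}\log p=t+O\Big(\frac t{(\log2t)^7}\Big),\qquad \sum_{\log p\le v}\frac1p=\log v+c_0+O(v^{-7})\qquad(t,v\ge1).\tag{1.9}$$

## 2. Lemmas

### 2.1. Preliminaries

By partial summation, (1.4) implies (1.6), because $\varepsilon\log(1/\varepsilon)\ll1$. Throughout this section we assume only (1.2), (1.3) and (1.6). Put
$$L:=\log x,\qquad \ell:=\varepsilon L,\qquad \eta:=\varepsilon^\delta,\qquad \kappa:=\beta b,$$
$$E:=e^{\Re Z(x;f)},\qquad R:=e^{Z(x;r)},\qquad N:=\varepsilon^\kappa E,\qquad \omega(u):=\eta E\,(u/L)^{\kappa/3}.$$
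The quantity $\omega(u)$ is the error we can afford at the scale $e^u$. We have $1\ll\kappa<1$, $2\kappa\le\beta\varrho\le\varrho$ and $\ell^2>L>\varepsilon^{-2}\ge4$. From (1.2) and $\delta\le\frac23\kappa$,
$$E\le R,\qquad \max(\varepsilon^\varrho,1/L)\,R\le\varepsilon^{3\kappa/2}R\le N\le\omega(\ell).\tag{2.1}$$
From (1.6),
$$\sum_{n\le y}\frac{r(n)}n\ll e^{Z(y;r)}\ll R\Big(\frac{\max(\ell,\log y)}L\Big)^\varrho\qquad(1\le y\le x).\tag{2.2}$$

We have $|f(p)-r(p)|^2\le2A\{r(p)-\Re f(p)\}$ in general, and $|f(p)-r(p)|=r(p)-f(p)$ for real $f$. Hence (1.3) gives
$$\sum_{x^\varepsilon<p\le y}\frac{|f(p)-r(p)|^q\log p}p\ll\eta^q\log y\qquad(x^\varepsilon\le y\le x)\tag{2.3}$$
for $q=h/w_f$. By Hölder's inequality it also holds for $q=h$ and $q=1$. For $1\le\xi\le1/\varepsilon$ we deduce that
$$\Delta(\xi):=\sum_{x^{1/\xi}<p\le x}\frac{|f(p)-r(p)|}p\ll\eta\log2\xi,\qquad e^{2\Delta(\xi)}\ll\xi^\kappa.\tag{2.4}$$
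The first bound is partial summation. It implies the second if $\eta\le\eta_0$ with $\eta_0$ small enough. Otherwise we use $\Delta(\xi)\ll\varepsilon^\delta\log(2/\varepsilon)\ll1/\delta$. This is the only place where $\delta$ enters a constant.

The values of $f$ and $r$ beyond $x$ do not affect the theorems. We set $f(p)=r(p)=\varrho$ for $p>x$, and $f(p^\nu)=r(p^\nu)=0$ for $p^\nu>x$, $\nu\ge2$. For $g\in\{f,r\}$ and $\Re s>1$, write
$$\sum_{n\ge1}\frac{g(n)}{n^s}=\Phi_g(s)e^{V_g(s)},\qquad V_g(s):=\sum_p\frac{g(p)}{p^s},\qquad \Phi_g(s):=\prod_pe^{-g(p)/p^s}\sum_{\nu\ge0}\frac{g(p^\nu)}{p^{\nu s}}.$$
For $\Re s\ge1$, the factor of index $p$ is $1+O(a_p)$ and has derivative $O(a_p)$, where $a_p:=p^{-2}\log p+\sum_{\nu\ge2}r(p^\nu)p^{-\nu}\log p^\nu$. Since $\sum_pa_p\ll1$, we have in this half-plane
$$\Phi_g(s)\ll1,\qquad \Phi_g(s)=\Phi_g(1)+O(|z|),\qquad \Phi_g(1)e^{Z(x;g)}=c_x\Pi(x;g),\tag{2.5}$$
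with $c_x:=\prod_{p>x}(1+\varrho/p)e^{-\varrho/p}=e^{O(1/x)}$.

### 2.2. A linear equation and its stability

Let $D$ be a right-continuous function, locally of bounded variation, that vanishes for $y<1$. Call $D$ *tame* if
$$\int_{1-}^y|dD|\ll Ny\quad(1\le y\le x),\qquad \int_1^{x^\varepsilon}\frac{|D(y)|}{y^2}\,dy\ll N,\qquad \int_{1-}^\infty\frac{|dD(y)|}{y^{1+1/L}}\ll NL.$$
For such $D$, and $\Re s\ge1+1/L$, put
$$\widehat D(s):=\int_{1-}^\infty\frac{dD(y)}{y^s}=s\int_1^\infty\frac{D(y)}{y^{s+1}}\,dy,\qquad T_gD(y):=\sum_{p\le y}g(p)D(y/p)\log p.$$
We write $M_g(y):=M(y;g)$, so that $\widehat M_g=\Phi_ge^{V_g}$.

**Lemma 2.1.** *For $g\in\{f,r\}$, the function $M_g$ is tame, and*
$$M_g(y)\log y=T_gM_g(y)+O(Ny)\qquad(1\le y\le x).$$

*Proof.* The inequality $\log2y\le2y/n+\sum_{p^\nu\|n}\log p^\nu$ gives the classical bound (cf. [5])
$$M_r(y)\log2y\le\sum_{m\le y}r(m)\Big\{\frac{2y}m+\sum_{p^\nu\le y/m}r(p^\nu)\log p^\nu\Big\}\ll y\sum_{m\le y}\frac{r(m)}m.\tag{2.6}$$
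By (2.2) and (2.1), it follows that $M_r(y)\ll(\varepsilon^\varrho+1/L)Ry\ll Ny$ for $y\le x$. The other two integrals in the definition are respectively $\ll\varepsilon^\varrho R\le N$ and $\ll e^{V_r(1+1/L)}\ll R\le NL$. Thus $M_g$ is tame.

Next,
$$M_g(y)\log y-\int_1^y\frac{M_g(t)}t\,dt=\sum_{\substack{mp^\nu\le y\\ p\nmid m,\ \nu\ge1}}g(m)g(p^\nu)\log p^\nu,$$
$$T_gM_g(y)=\sum_{\substack{mp^\nu\le y\\ p\nmid m,\ \nu\ge1}}g(m)g(p)g(p^{\nu-1})\log p.$$
The integral is $O(Ny)$, and the terms with $\nu=1$ agree. Since $M_r(y/p^\nu)\ll Ny/p^\nu$, the terms with $\nu\ge2$ contribute $O(Ny)$ to each sum. $\square$

**Lemma 2.2.** *Let $D$ be tame. Suppose that, for $\ell\le u\le L$,*
$$uD(e^u)-T_fD(e^u)\ll e^u\omega(u),\tag{2.7}$$
$$\widehat D(1+1/u+i\tau)\ll\omega(u)\qquad(|\tau|\le L^3).\tag{2.8}$$
*Then $D(x)\ll\eta Ex/L$.*

*Proof.* Let $\ell\le u\le L$, $\Re s=1+1/u$ and $P(s):=\sum_pf(p)p^{-s}\log p$. Plancherel's formula and Chebyshev's bound give
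$$\int_{\mathbb R}\Big|\frac{P(s)}s\Big|^2d\tau=2\pi\int_1^\infty\Big|\sum_{p\le y}f(p)\log p\Big|^2\frac{dy}{y^{3+2/u}}\ll u.$$
Now $\int_1^\infty T_fD(y)y^{-s-1}dy=P(s)\widehat D(s)/s$, with absolute convergence. We apply Plancherel's formula again. Using (2.8) for $|\tau|\le L^3$, and the trivial bounds $P(s)\ll u$, $\widehat D(s)\ll NL$ elsewhere, we get
$$\int_1^\infty\frac{|T_fD(y)|^2}{y^{3+2/u}}\,dy\ll u\,\omega(u)^2+\frac{(uNL)^2}{L^3}\ll u\,\omega(u)^2.$$
By the Cauchy–Schwarz inequality, $\int_1^{e^u}|T_fD(y)|y^{-2}dy\ll u\,\omega(u)$. Hence (2.7) yields
$$\int_{\max(x^\varepsilon,\,e^{u/2})}^{e^u}\frac{|D(y)|}{y^2}\,dy\ll\omega(u).$$
Summing over $u=L/2^j\ge\ell$, and using tameness for $y\le x^\varepsilon$, we obtain
$$\int_1^x\frac{|D(y)|}{y^2}\,dy\ll\eta E.$$

Finally,
$$|T_fD(x)|\le A\sum_{p\le x}|D(x/p)|\log p=A\int_{1-}^x\vartheta(x/y)\,d|D(y)|.$$
Insert $\vartheta(t)=t-1+O(t/\log^22t)$ in the last integral. The part $t-1$ contributes exactly $x\int_1^x|D(y)|y^{-2}dy$. The variation of $|D|$ is at most that of $D$, so the remainder contributes $O(Nx/(j+1)^2)$ on each interval $x/2^{j+1}<y\le x/2^j$. Thus $T_fD(x)\ll\eta Ex$, and (2.7) with $u=L$ finishes the proof. $\square$

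### 2.3. Sums over primes

The next lemma serves to verify (2.7), and the two after it serve to verify (2.8). Put
$$\varphi(v):=v^{\varrho-1}L^{-\varrho}\quad(v\ge\ell),\qquad \varphi(v):=0\quad(v<\ell).$$
Since $\varphi$ is a power on $[\ell,\infty)$,
$$\int_0^\infty e^{-v/L}|d\varphi(v)|\ll\varphi(\ell)+\varphi(L)=\frac{\varepsilon^\varrho+\varepsilon}\ell\ll\frac{\varepsilon^\kappa}\ell.\tag{2.9}$$
In particular, the supremum and the variation of $\varphi$ on $[0,L]$ are $\ll\varepsilon^\kappa/\ell$.

**Lemma 2.3.** *For $\ell\le u\le L$,*
$$E\sum_p|f(p)-r(p)|\,\varphi(u-\log p)\frac{\log p}p\ll\omega(u).$$

*Proof.* By (2.9), the primes $p\le x^\varepsilon$ contribute $O(\varepsilon^\kappa)$ to the sum. It suffices to show that the others contribute $O(\eta(u/L)^\varrho)$. For $\varrho\ge1$ this is immediate from (2.3) with $q=1$. For $\varrho<1$, the exponent conjugate to $h$ is $h'=(1-b)/(1-\varrho)$. Hölder's inequality and (2.3) then give a contribution
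$$\ll\frac{\eta u^{1/h}}{L^\varrho}\Big(\sum_{\log p\le u-\ell}(u-\log p)^{b-1}\frac{\log p}p\Big)^{1/h'}\ll\frac{\eta u^{1/h+b/h'}}{L^\varrho}=\eta\Big(\frac uL\Big)^\varrho.\qquad\square$$

From now on, $s=1+z$ is a point of the region occurring in (2.8):
$$z=1/u+i\tau,\qquad \ell\le u\le L,\qquad |\tau|\le L^3,\qquad \xi:=\min(|z|L,\,1/\varepsilon)\ge L/u.$$

**Lemma 2.4.** *We have $e^{V_r(s)}\ll R\xi^{-2\kappa}$ and $e^{V_f(s)}\ll R\xi^{-3\kappa/2}$. In particular, $\widehat M_f(s)$ and $\widehat M_r(s)$ are $O(N)$ when $|z|\ge1/\ell$.*

*Proof.* Let $y:=x^{1/\xi}$, so that $\log y=\max(1/|z|,\ell)\le u$. Put
$$K:=\log\frac u{\log y},\qquad S:=\sum_{y<p\le e^u}\frac{r(p)\{1-\cos(\tau\log p)\}}p.$$
We first show that $S\ge\beta\varrho K-O(1)$. If $|\tau|\le1/u$, then $K\ll1$ and this is clear. Otherwise $|\tau|\log y\ge1/\sqrt2$. The function $\psi(t):=\max(0,\cos t-\cos\mathfrak p)$ is periodic and 1-Lipschitz, with mean $m=(\sin\mathfrak p-\mathfrak p\cos\mathfrak p)/\pi$. By (1.9),
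$$\sum_{y<p\le e^u}\frac{\psi(\tau\log p)}p=\int_{\log y}^u\psi(\tau v)\frac{dv}v+O\Big(1+\frac{|\tau|}{\ell^6}\Big)=mK+O(1).$$
Since $r(p)(1-\cos t)\ge(1-\cos\mathfrak p)r(p)-A\psi(t)$, hypothesis (1.6) gives
$$S\ge\{(1-\cos\mathfrak p)\varrho-Am\}K-O(1)=\beta\varrho K-O(1).$$

Now $V_g(s)=\sum_{p\le e^u}g(p)p^{-1-i\tau}+O(1)$. Bound the terms with $p\le y$ by $r(p)/p$, and apply (1.6) on $(e^u,x]$. As $K+\log(L/u)=\log\xi$, we get
$$\Re V_r(s)\le Z(e^u;r)-S+O(1)\le Z(x;r)-\beta\varrho\log\xi+O(1).$$
The same bound holds for $\Re V_f(s)$ with $\Delta(\xi)$ added. The lemma follows from (2.4), (2.5) and (2.1). $\square$

**Lemma 2.5.** *Let $|z|\le1/\ell$, and let*
$$W=\sum_{p\le x}\frac{f(p)-r(p)}p\,(p^{-z}-1)+O(\varepsilon\xi).\tag{2.10}$$
*Then $E\xi^{-2\kappa}\big(|e^W-1|+|z|\big)\ll\omega(u)$.*

*Proof.* Here $\xi=|z|L$. Use $|p^{-z}-1|\le|z|\log p$ for $p\le x^{1/\xi}$, and $|p^{-z}-1|\le2$ otherwise. With (2.3), this gives $|W|\le2\Delta(\xi)+O(\varepsilon\xi+\eta)$. Also $|z|\le\varepsilon\xi\le(\varepsilon\xi)^{2\kappa/3}\le\eta\xi^{2\kappa/3}$. By (2.4), therefore, $e^{|W|}\ll\xi^\kappa$ and $|W|+|z|\ll\eta\xi^{2\kappa/3}$. Since $|e^W-1|\le|W|e^{|W|}$, the quantity to be bounded is $\ll\eta E\xi^{-\kappa/3}\le\omega(u)$. $\square$

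## 3. Proof of Theorem 1.1

Put
$$M_0(y):=Cy\,\varphi(\log y),\qquad C:=\frac{e^{-\gamma\varrho}\,\Pi(x;f)}{\Gamma(\varrho)}\ll E.$$
Then $M_0(x)$ is the main term of (1.5), so it suffices to check that Lemma 2.2 applies to $D:=M_f-M_0$.

The function $M_0$ vanishes below $x^\varepsilon$, and $|dM_0(e^v)|\ll Ee^v\{\varphi(v)\,dv+|d\varphi(v)|\}$. By (2.9) and $E\le NL$, it is tame. Hence so is $D$.

We shall use (1.4) through the function
$$Q(v):=\sum_{\log p\le v}\frac{\{r(p)-\varrho\}\log p}p,$$
which is $O(v)$ on $[0,\ell]$ and $O(\varepsilon v)$ on $(\ell,L]$.

### 3.1. The equation

By Mertens' estimate, $\sum_{\log p\le v}r(p)(\log p)/p=\varrho v+O(\ell)$ on $[0,L]$. Partial summation and (2.9) give, for $\ell\le u\le L$,
$$\sum_pr(p)\varphi(u-\log p)\frac{\log p}p=\varrho\int_0^u\varphi(v)\,dv+O(\varepsilon^\kappa)=u\varphi(u)+O(\varepsilon^\kappa).$$
Multiply by $Ce^u$ and replace $r$ by $f$ using Lemma 2.3. This gives
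$$T_fM_0(e^u)=uM_0(e^u)+O\big(e^u\omega(u)\big).$$
Together with Lemma 2.1, this proves (2.7).

### 3.2. Completion of the argument

It remains to prove (2.8). We have
$$\widehat M_0(s)=Cs\int_0^\infty\varphi(v)e^{-zv}\,dv=\frac{Cs}z\int_0^\infty e^{-zv}\,d\varphi(v).\tag{3.1}$$

If $|z|\ge1/\ell$, then $|s/z|\ll\ell$, so $\widehat M_0(s)\ll N$ by (2.9). Also $\widehat M_f(s)\ll N$ by Lemma 2.4. Thus (2.8) holds in this case.

Now let $|z|\le1/\ell$. The first integral in (3.1) equals $\Gamma(\varrho)(zL)^{-\varrho}+O(\varepsilon^\varrho)$, whence
$$\widehat M_0(s)=e^{-\gamma\varrho}(zL)^{-\varrho}\{\Pi(x;f)+O(|z|E)\}+O(N).\tag{3.2}$$
Take logarithms in $\zeta(s)=1/z+O(1)$ and in Mertens' product formula, and subtract. Since $|z|\ge1/L$, we get
$$\sum_p\frac1{p^s}-\sum_{p\le x}\frac1p=-\log(zL)-\gamma+O(|z|).$$
As $f(p)=\varrho$ for $p>x$, it follows that
$$V_f(s)=Z(x;f)-\varrho\log(zL)-\gamma\varrho+W,\qquad W=\sum_{p\le x}\frac{f(p)-\varrho}p\,(p^{-z}-1)+O(|z|).$$
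This $W$ has the form (2.10). Indeed, $k(v):=(e^{-zv}-1)/v$ satisfies $|k(v)|\le|z|$ and $|k'(v)|\le2|z|/v$, so that
$$\sum_{p\le x}\frac{r(p)-\varrho}p\,(p^{-z}-1)=\int_0^Lk\,dQ\ll|z|\Big\{|Q(L)|+\int_0^L\frac{|Q(v)|}v\,dv\Big\}\ll|z|\ell=\varepsilon\xi.$$
By (2.5),
$$\widehat M_f(s)=e^{-\gamma\varrho}(zL)^{-\varrho}e^W\{\Pi(x;f)+O(|z|E)\}.$$
Subtracting (3.2) and applying Lemma 2.5, we obtain
$$\widehat D(s)\ll E\xi^{-\varrho}\big(|e^W-1|+|z|\big)+N\ll\omega(u).$$
This proves (2.8), and with it Theorem 1.1. $\square$

## 4. Proof of Theorem 1.2

We apply Lemma 2.2 to $D:=M_f-\lambda M_r$, where, by (2.5),
$$\lambda:=\frac{\Pi(x;f)}{\Pi(x;r)}=e^{Z(x;f)-Z(x;r)}\frac{\Phi_f(1)}{\Phi_r(1)}.$$
Since $r\ge0$, we have $\Phi_r(1)\gg1$. Hence $\lambda\ll E/R\le1$, and $D$ is tame.

By Lemma 2.1, the left side of (2.7) equals
$$\lambda\sum_{p\le e^u}\{f(p)-r(p)\}M_r(e^u/p)\log p+O(Ne^u).$$
By (2.6) and (2.2), $M_r(e^v)\ll Re^v\varphi(v)$ for $\ell\le v\le L$. So the primes with $e^u/p\ge x^\varepsilon$ contribute $O(e^u\omega(u))$, by Lemma 2.3. The remaining primes contribute
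$$\ll\sum_{n\le x^\varepsilon}r(n)\vartheta(e^u/n)\ll e^u\varepsilon^\varrho R\le Ne^u.$$
This proves (2.7).

For $|z|\ge1/\ell$, (2.8) follows from Lemma 2.4. For $|z|\le1/\ell$, let $W$ be the sum in (2.10). By (2.5) and Lemmas 2.4 and 2.5,
$$\widehat D(s)=e^{V_r(s)+Z(x;f)-Z(x;r)}\Big\{\Phi_f(s)e^W-\Phi_f(1)\frac{\Phi_r(s)}{\Phi_r(1)}\Big\}\ll E\xi^{-2\kappa}\big(|e^W-1|+|z|\big)\ll\omega(u).$$
Lemma 2.2 now gives (1.7). $\square$

## 5. Proof of the corollary

We apply Theorem 1.2 with $2A$ in place of $A$ and $\varrho=4b$. Then (1.1) gives the stated value of $\beta$. It also gives an exponent $h\le(1-b)/b$, for which (1.3) follows by Hölder's inequality. Only (1.6) needs checking, and it is clear when $r(p)\ge4b$ on $(x^\varepsilon,x]$.

Assume (1.8). Let $x^\varepsilon\le y\le y'\le x$ and $K:=\log(\log y'/\log y)$, and note that $x^\varepsilon\ge e^{1/\varepsilon_1}$. The interval $(y,y']$ contains at least $K/\varepsilon_1-1$ disjoint intervals $(t,t^{1+\varepsilon_1}]$. Each contributes at least $4b\varepsilon_1/(1+\varepsilon_1)$ to $\sum r(p)/p$. Since $\varepsilon_1K\le\sqrt\varepsilon\log(1/\varepsilon)\ll1$, the total is at least $4bK-O(1)$. $\square$

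*Remark.* The additional hypothesis in [8, th. 1.3] is $\sum_{x^\varepsilon<p\le x}\{r(p)-\Re f(p)\}/p\ll\varepsilon^{\delta_1}$. Under it, the Cauchy–Schwarz inequality gives $\Delta(\xi)\ll\sqrt{\log2\xi}$. Then (2.4), and hence (1.7), hold with constants independent of $\delta$ in all cases.
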